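\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\gp}{\operatorname{gp}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{The Classification of Factorial Monogenic Semidomains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smallest subsemiring $\nn_0[\alpha]$ of $\cc$ containing a number $\alpha$ is called a monogenic semidomain. Deng, Gotti, and Zeng determined the rational $\alpha$ for which its multiplicative monoid is factorial, half-factorial, or Krull. In this paper, we solve the classification problem for every $\alpha$. The semidomain $\nn_0[\alpha]$ has one of these properties if and only if the ring $\zz[\alpha]$ has it, $\alpha$ is algebraic, and either $\alpha \in \nn_0$, or $\alpha$ has no positive conjugate, or $\alpha$ has a single positive conjugate and that conjugate is the reciprocal of a Perron number. We also determine the Krull subsemirings of number fields and answer a question of Bilakanti, Gotti, Kandasamy, and Polo.
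\end{abstract}

\maketitle

\section{Introduction} \label{s:introduction}

Deciding when a ring $\zz[\alpha]$ has unique factorization is one of the oldest problems of algebraic number theory. The same question can be asked when subtraction is not allowed. For $\alpha \in \cc$, the \emph{monogenic semidomain} generated by $\alpha$ is $S_\alpha=\nn_0[\alpha]=\{f(\alpha) : f \in \nn_0[x]\}$, and we call it factorial, half-factorial, or Krull when its monoid of nonzero elements under multiplication is. Here the answer depends on more than the ideal theory of $\zz[\alpha]$, because a quotient that exists in the ring may have no expression with nonnegative coefficients. For instance, $(1+\sqrt5)/2$ and its reciprocal generate the same principal ideal domain, but we will see that only the reciprocal generates a factorial semidomain.

Several cases of the problem are understood. If $\alpha$ is transcendental, then $S_\alpha \cong \nn_0[x]$, which is neither half-factorial nor Krull; see Campanini and Facchini~\cite{CF19}. Cesarz, Chapman, McAdam, and Schaeffer~\cite{CCMS09} proved that $S_\alpha$ has infinite elasticity for certain real quadratic integers $\alpha$. Deng, Gotti, and Zeng~\cite{DGZ26} began a systematic study of algebraic generators and settled the rational case: for $q \in \qq_{>0}$, factoriality, half-factoriality, and the Krull property of $S_q$ are each equivalent to $q \in \nn \cup \nn^{-1}$. Dani, Gotti, Li, and Paladiya~\cite{DGLP26} continued with arbitrary algebraic generators. They described the unit group, produced non-atomic examples, gave criteria for the finite factorization property, and showed that factoriality passes from $\zz[\alpha]$ to $\zz[\alpha/n]$ when $\alpha$ is an algebraic integer. To our knowledge, the classification for irrational algebraic generators has remained open.

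More is known if the additive monoid is also restricted. Baeth, Chapman, and Gotti~\cite[Conjecture~7.7]{BCG21} conjectured that no positive semiring other than $\nn_0$ is factorial under both operations. After partial results in~\cite{GGHL26,BGKLLPYY26}, this was proved by Graia~\cite[Theorem~4.3]{Graia26}. It was then extended to length-factoriality by Gotti, Graia, and Panse~\cite{GGP26}, and to the Krull property by Bilakanti, Gotti, Kandasamy, and Polo~\cite{BGKP26}. These theorems leave our problem open, since the additive monoid of $S_\alpha$ need not be Krull, or even atomic.

In this paper, we complete the classification. A \emph{Perron number} is a real algebraic integer $\beta>1$ whose other conjugates have modulus less than $\beta$. Call $\alpha \in \cc$ \emph{admissible} if it is algebraic and one of the following conditions holds:
\begin{enumerate}
\item[(1)] $\alpha \in \nn_0$;
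\item[(2)] $\alpha$ has no positive conjugate;
\item[(3)] $\alpha$ has exactly one positive conjugate $a$, and $1/a$ is a Perron number.
\end{enumerate}
Our main result, Theorem~\ref{t:main}, states that $S_\alpha$ is $v$-noetherian if and only if $\alpha$ is admissible. It also states that $S_\alpha$ is factorial, half-factorial, Krull, transfer Krull, or of finite elasticity if and only if $\alpha$ is admissible and $\zz[\alpha]$ has the same property. We add two results without a bound on the number of generators. Theorem~\ref{t:number-fields} determines all Krull, and all factorial, subsemirings of number fields. Theorem~\ref{t:half-factorial} gives a positive semiring other than $\nn_0$ that is additively factorial and multiplicatively half-factorial. This answers in the negative the question, left open in~\cite{BGKP26}, of whether $\nn_0$ is the only positive semiring that is additively Krull and multiplicatively transfer Krull.

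The idea behind our proof comes from Graia~\cite[Lemma~3.2]{Graia26}. He regards the semiring as a cone of nonnegative coordinates, and he refutes primality with a quotient that lies just outside the cone and enters it after one more multiplication. In~\cite[Section~3]{BGKP26} this was sharpened to give infinite $\omega$-primality. Both arguments obtain their coordinates from a hypothesis on the additive monoid. We have no such hypothesis, so we use the conjugates of $\alpha$ to find parts of $S_\alpha$ on which coordinates do exist. There we build atoms $y_1 \cdots y_Nz$, with $N$ arbitrarily large, in which $z$ lies outside the semidomain but a fixed multiplier moves it inside. For polynomials with unrestricted coefficients, atoms of this shape appear in~\cite{CCMS09,CP23}. Section~\ref{s:prelim} contains the notation and preliminary lemmas, and Section~\ref{s:obstructions} contains three versions of the construction. The classification is proved in Section~\ref{s:classification}, and the two further results in Section~\ref{s:complements}.

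\section{General notation and preliminary lemmas} \label{s:prelim}

All monoids are commutative and cancellative, and our terminology follows~\cite{GH06,GZ20}. A \emph{positive semiring} is a subsemiring of $\rr_{\ge 0}$. For a subsemiring $S$ of a field we put $S^\bullet=S\setminus\{0\}$, and, unless addition is mentioned, all factorization terms refer to the multiplicative monoid $S^\bullet$. If $\alpha$ and $a$ are conjugate algebraic numbers, then $S_\alpha \cong S_a$. A \emph{weak Perron number} is a real algebraic integer $\beta>1$ whose conjugates have modulus at most $\beta$. For a number field $K$, we embed $K$ in $K_\rr=K\otimes_\qq \rr$, which is a product of copies of $\rr$ and $\cc$ indexed by the archimedean places.

A monoid has \emph{finite elasticity} if it is atomic and the ratio of the lengths of two factorizations of the same nonunit is bounded by a constant. It is \emph{half-factorial} if this ratio is always $1$. It is \emph{Krull} if it has a divisor theory, \emph{transfer Krull} if it has a transfer homomorphism to a Krull monoid, and \emph{$v$-noetherian} if its divisorial ideals satisfy the ascending chain condition. Factorial monoids are Krull, Krull monoids are $v$-noetherian, and half-factorial monoids are transfer Krull. Each of these properties implies atomicity and depends only on the associated reduced monoid. Transfer homomorphisms send atoms to atoms and nonunits to nonunits.

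For an element $c$ of a monoid, $\omega(c)$ is the least $N \in \nn_0 \cup \{\infty\}$ such that, whenever $c$ divides a product, it divides a subproduct of at most $N$ factors. Thus the primes are the elements with $\omega(c)=1$. Geroldinger and Hassler~\cite[Theorem~4.2]{GH08} proved that $\omega(c)<\infty$ for every element $c$ of a $v$-noetherian monoid. We call $c$ \emph{wild} if, for every $N \in \nn$, there is an atom $u$ such that $cu$ is divisible by a product of $N$ nonunits. This is close to saying that the invariant $\tau$ of~\cite{GH08} is infinite at $c$.

\begin{lemma} \label{l:wild}
A monoid with a wild element is not $v$-noetherian, not transfer Krull, and not of finite elasticity.
\end{lemma}

\begin{proof}
Let $c$ be wild. For each $N \ge 2$, write $cu=y_1\cdots y_N$ with $u$ an atom and the $y_i$ nonunits. If $c$ divided a subproduct of at most $N-2$ factors, then the atom $u$ would be divisible by a product of two nonunits. Hence $\omega(c)=\infty$, and the monoid is not $v$-noetherian. A transfer homomorphism sends $c$ to a wild element, so its target cannot be Krull. Finally, if the monoid is atomic and $c$ is a product of $k$ atoms, then $cu$ has a factorization of length $k+1$ and another of length at least $N$.
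\end{proof}

\begin{lemma} \label{l:cone}
Let $\theta$ be an algebraic integer and $K=\qq(\theta)$. There are $c \in \nn_0[\theta]^\bullet$ and an open set $W \subseteq K_\rr$, containing $1$ and stable under positive scalars, such that $cz \in \nn_0[\theta]^\bullet$ for every $z \in \zz[\theta]\cap W$.
\end{lemma}

\begin{proof}
Let $d=[K:\qq]$ and $c=1+\theta+\cdots+\theta^{d-1}$. Take for $W$ the set of $z$ such that all coordinates of $cz$ in the basis $1,\theta,\dots,\theta^{d-1}$ are positive. For $z \in \zz[\theta]$, these coordinates are integers.
\end{proof}

\begin{lemma} \label{l:deep}
Let $v_1,\dots,v_k$ generate a full lattice $\Lambda$ in a real vector space, and let $e$ be an interior point of $\sum_i \rr_{\ge0}v_i$. If $x_n \in \Lambda$ and $x_n/t_n \to e$ for some real numbers $t_n \to \infty$, then $x_n \in \sum_i \nn_0v_i$ for all large $n$.
\end{lemma}

\begin{proof}
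The set $F=\Lambda \cap \sum_i [0,1)v_i$ is finite, so there is $b \in \Lambda$ with $b+F \subseteq \sum_i \nn_0v_i$. For large $n$ we have $x_n-b \in \sum_i \rr_{\ge0}v_i$. Taking integer parts of the coefficients gives $x_n-b \in F+\sum_i \nn_0v_i$.
\end{proof}

The next proposition is known. Part~(1) is \cite[Lemma~3.1]{CG22}. Part~(2) is due to Chen, Gotti, Lu, and Yao~\cite{CGLY26} and is closely related to a theorem of Handelman~\cite{Han92}; we include a short proof.

\begin{prop} \label{p:admissible}
The following statements hold.
\begin{enumerate}
\item[(1)] If $\alpha \neq 0$ is algebraic and has no positive conjugate, then $S_\alpha=\zz[\alpha]$.
\item[(2)] If $\beta$ is a Perron number with no other positive conjugate, then $S_{1/\beta}=\zz[1/\beta]\cap\rr_{\ge0}$, and $\beta \in S_{1/\beta}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of (2)]
Let $K=\qq(\beta)$, write $\iota\colon K \to K_\rr$ for the embedding, and let $e \in K_\rr$ be the idempotent belonging to the inclusion $K \subseteq \rr$. As $\beta$ is Perron, $\iota(\beta^kx)/(\beta^kx) \to e$ for every positive $x \in K$. In particular, $e$ lies in the closure of the convex cone $C$ generated by the $\iota(\beta^k)$ with $k \ge 0$.

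Suppose that $e$ is not interior to $C$. Then some nonzero linear form $\varphi$ is nonnegative on $C$ and vanishes at $e$. Thus $\varphi(\iota(\beta^k))=\sum_j a_j\beta_j^k$, where $\beta_j$ runs over the other conjugates of $\beta$ and the $a_j \in \cc$ are not all zero. The power series of $\sum_j a_j/(1-\beta_jt)$ then has nonnegative coefficients and finite radius of convergence, but no positive pole. This contradicts Pringsheim's theorem.

Hence $e$ is interior to the cone generated by $\iota(1),\dots,\iota(\beta^N)$ for some $N \ge [K:\qq]$. If $x \in \zz[\beta]$ is positive, Lemma~\ref{l:deep} gives $\beta^kx \in \sum_{i \le N}\nn_0\beta^i$ for some $k \ge N$, and so $x \in S_{1/\beta}$. Every element of $\zz[1/\beta]$ has the form $\beta^{-j}x$ with $j \ge 0$ and $x \in \zz[\beta]$, and the result follows.
\end{proof}

\begin{prop}[Boyd~\cite{Boyd94}] \label{p:boyd}
If an irreducible polynomial $w \in \zz[x]$ has exactly $m$ roots of maximal modulus, and at least one of them is real, then $w(x)=g(x^m)$ for some $g \in \zz[x]$.
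\end{prop}

\section{Three obstructions to primality} \label{s:obstructions}

We first show that, away from weak Perron numbers and their reciprocals, sparse sums of powers of $\alpha$ have well-defined coordinates.

\begin{lemma} \label{l:rigid}
Let $\alpha \neq 1$ be a positive real number such that $\max\{\alpha,1/\alpha\}$ is not a weak Perron number. There is $G \in \nn$ with the following property. If $s$ is a finite sum of distinct monomials $x^{Gi}$ with $i \in \zz$, and if $h \in \nn_0[x,x^{-1}]$ satisfies $h(\alpha)=s(\alpha)$, then $h=s$.
\end{lemma}

\begin{proof}
Replacing $x$ by $1/x$ if necessary, we may assume that $\alpha>1$. If $\alpha$ is an algebraic integer, then it has a conjugate $b$ with $|b|>\alpha$. Choose $G$ so large that $\epsilon=\sum_{i\ge1}\alpha^{-Gi}$ satisfies $1+\epsilon<\min\{\alpha,2\}$ and, when $\alpha$ is an algebraic integer, also $\alpha(1+\epsilon)<|b|(1-\epsilon)$.

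We use induction on the number of terms of $s$, the case $s=0$ being clear. After multiplying $s$ and $h$ by a power of $x^G$, we may assume that the highest term of $s$ is $x^0$. Then $h(\alpha) \le 1+\epsilon$, so $h$ has no term of positive degree and its constant coefficient is $0$ or $1$. If it is $1$, apply the induction hypothesis to $s-1$ and $h-1$. If it is $0$, then $s-h$ has highest coefficient $1$ and vanishes at $\alpha$. Hence $\alpha$ is an algebraic integer and $s(b)=h(b)$. As all terms of $h$ have negative degree,
\[
1-\epsilon \le |s(b)|=|h(b)| \le \frac{\alpha}{|b|}\,h(\alpha) \le \frac{\alpha}{|b|}(1+\epsilon),
\]
contrary to the choice of $G$.
\end{proof}

\begin{theorem} \label{t:sparse}
If $\alpha$ and $G$ are as in Lemma~\ref{l:rigid}, then $1+\alpha^G$ is wild in $S_\alpha^\bullet$.
\end{theorem}

\begin{proof}
Lemma~\ref{l:rigid} with $s=1$ shows that $1$ is the only unit of $S_\alpha$. Fix $N \in \nn$. In the variables $X,Y_1,\dots,Y_N,Z_1,\dots,Z_N$, set
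\[
g_i=X(1+Y_i^2)+Y_i(1+X^2)-XY_i, \qquad g=1+\sum_{i=1}^N Z_ig_i, \qquad f=g\prod_{i=1}^N(1+Y_i).
\]
The negative coefficient of $g_i$ can be removed in two ways:
\begin{align}
(1+Y_i)g_i&=X(1+Y_i^3)+(Y_i+Y_i^2)(1+X^2), \label{e:Y}\\
(1+X)g_i&=Y_i(1+X^3)+(X+X^2)(1+Y_i^2). \label{e:X}
\end{align}
By~\eqref{e:Y}, all coefficients of $f$ are $0$ or $1$. Its constant term is $1$, and its degree in each variable is at most $3$. By~\eqref{e:X}, the polynomial $(1+X)g$ has nonnegative coefficients.

We claim that if $f=HH'$, where $H$ and $H'$ have coefficients in $\nn_0$, then $H=1$ or $H'=1$. The polynomial $g$ has total degree $1$ in the $Z_i$. In any factorization of $g$ over $\zz$, one factor is therefore free of the $Z_i$ and divides $1$, so $g$ is irreducible. Up to interchanging $H$ and $H'$, it follows that $H=g\prod_{i \in I}(1+Y_i)$ and $H'=\prod_{i \notin I}(1+Y_i)$ for some $I \subseteq \{1,\dots,N\}$. If $i \notin I$, then $Z_iXY_i$ has coefficient $-1$ in $H$. Hence $H'=1$, as claimed.

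Let $\kappa$ be the ring homomorphism to $\zz[x]$ sending the $2N+1$ variables, in the order listed, to $x^G,x^{7G},\dots,x^{7^{2N}G}$. Distinct monomials of degree at most $6$ in each variable have distinct images. In particular, $\kappa(f)$ is a sum of distinct powers of $x^G$. Put $u=\kappa(f)(\alpha)>1$, and suppose that $u=h(\alpha)h'(\alpha)$ with $h,h' \in \nn_0[x]$. Lemma~\ref{l:rigid} gives $hh'=\kappa(f)$. Both $h$ and $h'$ then have constant term $1$, so every monomial occurring in either of them occurs in $\kappa(f)$. Thus $h=\kappa(H)$ and $h'=\kappa(H')$, where $H$ and $H'$ have coefficients in $\nn_0$ and involve only monomials of $f$. Since $HH'$ has degree at most $6$ in each variable, $HH'=f$. By the claim, $h=1$ or $h'=1$, and so $u$ is an atom. On the other hand,
\[
(1+\alpha^G)u=\kappa\big((1+X)g\big)(\alpha)\prod_{i=1}^N\big(1+\alpha^{7^iG}\big),
\]
where the first factor on the right lies in $S_\alpha^\bullet$ and the other $N$ factors are nonunits.
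\end{proof}

In the remaining cases there are too many additive relations for this argument. We use instead atoms that lie very close to the ray through $1$.

\begin{lemma} \label{l:translates}
Let $S$ be a positive semiring, let $\theta \in S$ be an algebraic integer, and let $q \in \nn$. Suppose that $r+k\theta$ is a nonunit for all $r,k \in \nn$, and that $n+\theta$ is an atom for all large integers $n \equiv 1 \pmod q$. Then $S^\bullet$ has a wild element.
\end{lemma}

\begin{proof}
Put $K=\qq(\theta)$ and $O=\zz[\theta]$, take $c$ and $W$ from Lemma~\ref{l:cone}, and fix $N \in \nn$. Choose a neighborhood $U$ of $1$ in $K_\rr^\times$ such that $v_0(v_1\cdots v_N)^{-1} \in W$ for all $v_0,\dots,v_N \in U$.

Set $k_1=q$. Given $k_i$, choose a positive integer $r_i \equiv 1 \pmod{k_i}$ so large that $y_i=r_i+k_i\theta$ satisfies $y_i/r_i \in U$. Then put $D_i=|N_{K/\qq}(y_i)|$ and $k_{i+1}=k_iD_i$. We have $D_i \in y_iO$. Since $y_i \in 1+k_iO$, its norm is congruent to $1$ modulo $k_i$, so $D_i$ is coprime to $k_i$. Consequently, $q,D_1,\dots,D_N$ are pairwise coprime, and the ideals $y_1O,\dots,y_NO$ are pairwise comaximal.

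By the Chinese remainder theorem, there are arbitrarily large $n \equiv 1 \pmod q$ with $k_in \equiv r_i \pmod{D_i}$ for $1 \le i \le N$. For such $n$ we have $k_i(n+\theta)=y_i+(k_in-r_i) \in y_iO$. As $k_i$ is invertible modulo $D_i$, this gives $n+\theta \in y_iO$. Therefore $z=(n+\theta)/(y_1\cdots y_N)$ belongs to $O$. Take $n$ so large that $n+\theta$ is an atom and $(n+\theta)/n \in U$. Then $z \in W$, and so $cz \in S^\bullet$. The equality $c(n+\theta)=y_1\cdots y_N(cz)$ shows that $c$ is wild.
\end{proof}

\begin{theorem} \label{t:perron}
If $\alpha$ is an irrational weak Perron number, then $S_\alpha^\bullet$ has a wild element.
\end{theorem}

\begin{proof}
Every element of $S_\alpha^\bullet$ is at least $1$, so $1$ is the only unit. Let $d \ge 2$ be the degree of $\alpha$. Since $1,\alpha,\dots,\alpha^{d-1}$ is a basis of $\zz[\alpha]$, no integer greater than $1$ divides $n+\alpha$. By Lemma~\ref{l:translates}, it is enough to find $q$ such that, for large $n \equiv 1 \pmod q$, every equality $n+\alpha=yz$ in $S_\alpha$ has $y \in \nn$ or $z \in \nn$.

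\smallskip
\textsc{Case 1:} $\alpha$ has a conjugate $b$ with $|b|<\alpha$. Suppose that $n+\alpha=f(\alpha)g(\alpha)$ with $f,g \in \nn_0[x]$ both nonconstant, and write $fg=h=\sum_i h_ix^i$. Then $h(b)=n+b$, and so
\[
\alpha-\operatorname{Re}b=\sum_{i\ge1}h_i\big(\alpha^i-\operatorname{Re}(b^i)\big) \ge \Big(1-\frac{|b|}{\alpha}\Big)\big(h(\alpha)-h(0)\big).
\]
Hence $h(\alpha)-h(0) \le B$ for a constant $B$ independent of $n$. Also $h(\alpha)-h(0) \ge f(\alpha)(g(\alpha)-g(0)) \ge f(\alpha)$, and the same bound holds for $g(\alpha)$. Thus $n<B^2$, and we may take $q=1$.

\smallskip
\textsc{Case 2:} All conjugates of $\alpha$ have modulus $\alpha$. Then $q=\alpha^d$ is the absolute value of the norm of $\alpha$, so it is an integer and $S_\alpha=\bigoplus_{0 \le i<d}\nn_0\alpha^i$. Let $n \equiv 1 \pmod q$ and $n+\alpha=yz$. Write $y=y_0+y'$ and $z=z_0+z'$, with $y_0,z_0 \in \nn_0$ and $y',z' \in \bigoplus_{0<i<d}\nn_0\alpha^i$. The coordinate of $yz$ at $1$ is congruent to $y_0z_0$ modulo $q$, and $q \ge 2$, so $y_0,z_0 \ge 1$. The other coordinates of $yz$ add up to $1$. If $y'$ and $z'$ were both nonzero, then $y_0z'+z_0y'$ would contribute at least $2$ to this sum. Hence $y'=0$ or $z'=0$.
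\end{proof}

\begin{theorem} \label{t:imprimitive}
Let $\beta$ be a weak Perron number with no other positive conjugate, and suppose that $\beta$ is not a Perron number. If $S_{1/\beta}$ is atomic, then $S_{1/\beta}^\bullet$ has a wild element.
\end{theorem}

\begin{proof}
Put $S=S_{1/\beta}$ and $R=\zz[1/\beta]$. Let $w$ be the minimal polynomial of $\beta$, and let $m \ge 2$ be the number of its roots of modulus $\beta$. By Proposition~\ref{p:boyd}, $w(x)=g(x^m)$, where $g$ is the minimal polynomial of $\gamma=\beta^m$. In particular, $[\qq(\beta):\qq(\gamma)]=m$. Each root of $g$ of modulus $\gamma$ yields $m$ roots of $w$ of modulus $\beta$, and each positive root of $g$ yields a positive root of $w$. So $\gamma$ is a Perron number with no other positive conjugate. By Proposition~\ref{p:admissible}(2), the semiring $T=S_{1/\gamma}$ equals $\zz[1/\gamma]\cap\rr_{\ge0}$ and contains $\gamma$. It follows that $\beta$ is a unit of $S$ and that
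\begin{equation} \label{e:coordinates}
S=\bigoplus_{0 \le i<m}T\beta^i, \qquad R=\bigoplus_{0 \le i<m}\zz[1/\gamma]\beta^i.
\end{equation}

\smallskip
\textsc{Case 1:} $m \ge 3$. For $y \in S^\bullet$, let $\supp y \subseteq \zz/m\zz$ be the set of indices of its nonzero coordinates in~\eqref{e:coordinates}. No cancellation occurs in a product, so $\supp(yz)=\supp y+\supp z$. Thus the support of a unit is a singleton, and $r+k\beta$ is a nonunit for all $r,k \in \nn$. Suppose that $n+\beta=yz$ with $n \in \nn$ and $y,z \in S$. If neither support were a singleton, both would be translates of $\{0,1\}$, and $\supp(yz)$ would have three elements. So we may assume that $y=t\beta^i$ with $t \in T$. Comparing the coordinates at $\beta$ in $n+\beta=t(\beta^iz)$ shows that $t$ is a unit of $T$, and hence that $y$ is a unit. Therefore $n+\beta$ is an atom, and Lemma~\ref{l:translates} applies with $\theta=\beta$ and $q=1$.

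\smallskip
\textsc{Case 2:} $m=2$. Let $\tau$ be the automorphism of $\qq(\beta)$ with $\tau(\beta)=-\beta$. It preserves $R$. For positive $x \in \qq(\beta)$, set $\delta(x)=\log(x/|\tau(x)|)$, so that $\delta(xy)=\delta(x)+\delta(y)$. The coordinates of $x$ in~\eqref{e:coordinates} are $(x+\tau(x))/2$ and $(x-\tau(x))/(2\beta)$. Hence
\[
S^\bullet=\{x \in R : x>0 \text{ and } \delta(x) \ge 0\},
\]
and the elements of $S^\bullet$ with $\delta(x)>0$ are nonunits. We will prove that $c=1+\beta$, which satisfies $\delta(c)>0$, is wild.

Let $E$ be the group of positive units of $R$. The real place of $\qq(\gamma)$ given by inclusion splits in $\qq(\beta)$, so the latter field has more archimedean places. By Dirichlet's unit theorem for orders~\cite[Theorem~I.12.12]{Neu99}, some positive unit $u$ of $\zz[\beta] \subseteq R$ has $u^2 \notin \qq(\gamma)$. Then $\tau(u) \neq \pm u$, and so $\delta(E) \neq 0$. On the other hand, since $S$ is atomic, some atom $a_0$ dividing $c$ has $\delta(a_0)>0$. No $u \in E$ satisfies $0<\delta(u)<\delta(a_0)$, as otherwise $a_0=u(a_0/u)$ would be a product of two nonunits. Thus $\delta(E)=\eta\zz$ for some $\eta>0$.

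The polynomial $w$ has a root modulo infinitely many primes. Choose an odd prime $p$, dividing neither $w(0)$ nor the discriminant of $w$, and an integer $r$ with $p \mid w(r)$. Then $\pp=(p,\beta-r)$ is a maximal ideal of $R=\zz[\beta][1/\beta]$, the ring $R_\pp$ is a discrete valuation ring, and $\tau(\pp)=(p,\beta+r) \neq \pp$. The Picard group of $\zz[\beta]$ is finite~\cite[Theorem~I.12.12]{Neu99}, so there is a least $h \in \nn$ for which $\pp^h$ is principal. Write $\pp^h=\pi R$ with $\pi>0$, and set $H=\{\pi^ju : j \in \nn_0,\ u \in E\}$. A divisor in $R$ of an element of $H$ lies in no maximal ideal other than $\pp$, so it generates a power of $\pp$. Hence every positive such divisor belongs to $H$. If $\delta(\pi^ju)=0$ with $j \ge 1$ and $u \in E$, then $\tau(\pi^ju)=\pm\pi^ju$, contradicting $\tau(\pp) \neq \pp$. So $\delta(\pi)/\eta$ is irrational, and $\delta(H)=\nn_0\delta(\pi)+\eta\zz$ is dense in $\rr$.

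Fix $N \in \nn$, and choose $y=\pi^ju \in H$ with $0<\delta(y)<\delta(c)/N$. There is $\epsilon>0$ such that none of the finitely many cosets $i\delta(\pi)+\eta\zz$ with $0 \le i<Nj$ meets $(0,\epsilon)$. Take $x \in H$ with $0<\delta(x)<\epsilon$, and factor it into atoms of $S$. One of these atoms, say $a$, has $0<\delta(a)<\epsilon$. As $a \in H$, we have $a=\pi^iu'$ with $u' \in E$ and $i \ge Nj$. Therefore $ca/y^N$ is a positive element of $R$ on which $\delta$ is positive, and so it belongs to $S$. Thus $y^N$ divides $ca$ in $S$, and $c$ is wild.
\end{proof}

\section{The classification of monogenic semidomains} \label{s:classification}

\begin{theorem} \label{t:dichotomy}
If $\alpha \in \cc$ is not admissible, then either $S_\alpha$ is not atomic or $S_\alpha^\bullet$ has a wild element.
\end{theorem}

\begin{proof}
If $\alpha$ is transcendental, we may replace it by a positive transcendental number and apply Theorem~\ref{t:sparse}. So let $\alpha$ be algebraic. As it is not admissible, it has a positive conjugate, and none of its conjugates belongs to $\nn$. Recall that $S_\alpha \cong S_a$ for each conjugate $a$.

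If $\max\{a,1/a\}$ fails to be a weak Perron number for some positive conjugate $a$, then Theorem~\ref{t:sparse} applies. Assume, then, that it is a weak Perron number for every positive conjugate $a$. If one of these conjugates exceeds $1$, it is an irrational weak Perron number, and Theorem~\ref{t:perron} applies. Otherwise $1/a$ is a weak Perron number for every positive conjugate $a$. Two conjugate weak Perron numbers are equal, so there is only one such $a$. Since $\alpha$ is not admissible, $1/a$ is not a Perron number, and Theorem~\ref{t:imprimitive} applies.
\end{proof}

\begin{theorem} \label{t:main}
For $\alpha \in \cc$, the following statements hold.
\begin{enumerate}
\item[(1)] The semidomain $\nn_0[\alpha]$ is $v$-noetherian if and only if $\alpha$ is admissible.
\item[(2)] The semidomain $\nn_0[\alpha]$ is factorial (resp., half-factorial, Krull, transfer Krull, of finite elasticity) if and only if $\alpha$ is admissible and the ring $\zz[\alpha]$ is factorial (resp., half-factorial, Krull, transfer Krull, of finite elasticity).
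\end{enumerate}
\end{theorem}

\begin{proof}
If $S_\alpha$ has any of these properties, then it is atomic and, by Lemma~\ref{l:wild}, has no wild element. So $\alpha$ is admissible by Theorem~\ref{t:dichotomy}.

Now let $\alpha$ be admissible. By Proposition~\ref{p:admissible}, after replacing $\alpha$ by a conjugate, we have either $S_\alpha=\zz[\alpha]$ or $S_\alpha=\zz[\alpha]\cap\rr_{\ge0}$ with $\alpha$ real. In the second case, $\zz[\alpha]^\bullet \cong \{\pm1\}\times S_\alpha^\bullet$. In both cases, $S_\alpha^\bullet$ and $\zz[\alpha]^\bullet$ have isomorphic reduced monoids, and so they share each of the listed properties. This proves~(2). It also proves~(1), because $\zz[\alpha]$ is a noetherian domain, and the multiplicative monoid of such a domain is $v$-noetherian.
\end{proof}

For algebraic $\alpha$, the ring $\zz[\alpha]$ is Krull precisely when it is integrally closed, and factorial precisely when it is a principal ideal domain. A positive rational number is admissible exactly when it lies in $\nn\cup\nn^{-1}$, so we recover the classification of~\cite{DGZ26}. A positive quadratic irrational $\alpha$ is admissible exactly when $k\alpha^2+l\alpha=1$ for some $k,l \in \nn$. For example, $\nn_0[(\sqrt5-1)/2]$ is factorial, while $\nn_0[(\sqrt5+1)/2]$ has infinite elasticity. The number $\sqrt{10}-3$ is admissible and generates the Dedekind domain $\zz[\sqrt{10}]$, whose class number is $2$. By Carlitz's theorem~\cite{Car60}, the positive semiring $\nn_0[\sqrt{10}-3]$ is half-factorial and Krull but not factorial, which cannot happen for a rational generator. Our arguments do not determine which non-admissible numbers generate atomic semidomains.

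\section{Beyond one generator} \label{s:complements}

By Theorem~\ref{t:main}, a monogenic semidomain that is Krull or half-factorial is cut out of a ring by sign conditions. We now show that the Krull part of this statement holds for all subsemirings of number fields, and that the half-factorial part fails for general positive semirings. The following lemma is in the spirit of Ostrowski's theorem.

\begin{lemma} \label{l:ostrowski}
Let $w\colon \nn \to \nn_0$ satisfy $w(ab)=w(a)+w(b)$ and $w(a+b) \ge \min\{w(a),w(b)\}$ for all $a,b \in \nn$. Then $w(p)>0$ for at most one prime $p$.
\end{lemma}

\begin{proof}
Suppose that $w$ is positive at two primes. Every large integer is a sum of positive multiples of these primes, so $w(n)>0$ for all large $n$. Taking powers, we get $w(n)>0$ for all $n \ge 2$. Put $\lambda=\inf_{n\ge2}w(n)/\log n$. The ratios $w(p)/\log p$ are distinct for distinct primes, so there are primes $p \neq q$ and $\epsilon>0$ such that both $w(p)/\log p$ and $w(q)/\log q$ are at least $\lambda+\epsilon$.

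For large $n$, let $P$ and $Q$ be the largest powers of $p$ and $q$ not exceeding $\sqrt{n/3}$. Since $PQ \le n/3$, there is an integer $a \in [n/3,2n/3]$ with $P \mid a$ and $Q \mid n-a$. Then $w(a) \ge \lambda\log a+\epsilon\log P$ and $w(n-a) \ge \lambda\log(n-a)+\epsilon\log Q$. Hence $w(n) \ge (\lambda+\epsilon/2)\log n-O(1)$. Applying this to the powers of a fixed $n \ge 2$ gives $w(n)/\log n \ge \lambda+\epsilon/2$, contrary to the definition of $\lambda$.
\end{proof}

For a set $\Sigma$ of real embeddings of a number field $K$, let $K_\Sigma$ be the group of all $x \in K^\times$ with $\sigma(x)>0$ for every $\sigma \in \Sigma$.

\begin{theorem} \label{t:number-fields}
Let $S$ be a subsemiring of a number field $K$ that generates $K$ as a field. Then $S$ is Krull if and only if
\[
S^\bullet=\{x \in K_\Sigma : v_\pp(x) \ge 0 \text{ for all } \pp \in \mathcal{P}\}
\]
for a set $\Sigma$ of real embeddings and a set $\mathcal{P}$ of nonzero prime ideals of $\oo_K$. In this case, $S$ is factorial if and only if the map $(v_\pp)_{\pp\in\mathcal{P}}\colon K_\Sigma \to \zz^{(\mathcal{P})}$ is surjective.
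\end{theorem}

\begin{proof}
If $S^\bullet$ has the displayed form, then its quotient group is $K_\Sigma$, and the valuations $v_\pp$ with $\pp \in \mathcal{P}$ form a divisor theory by the approximation theorem. So $S$ is Krull, and it is factorial exactly when its class group, the cokernel of the given map, is trivial.

Conversely, let $S$ be Krull, and put $\Gamma=\gp(S^\bullet) \subseteq K^\times$. A divisor theory gives a set $\Omega$ of nonzero homomorphisms $w\colon \Gamma \to \zz$, almost all of which vanish at any given element, such that $S^\bullet=\{x \in \Gamma : w(x) \ge 0 \text{ for all } w \in \Omega\}$. Let $w \in \Omega$ and $x \in \Gamma$ satisfy $w(x) \ge 0$. The negative part of the divisor of $x$ is a greatest common divisor of divisors of elements of $S^\bullet$, so $xt \in S$ for some $t \in S^\bullet$ with $w(t)=0$. Passing to common denominators, we see that $\{0\}\cup\{x \in \Gamma : w(x) \ge 0\}$ is closed under addition. Thus
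\begin{equation} \label{e:ultrametric}
w(x+y) \ge \min\{w(x),w(y)\} \quad \text{for all } x,y \in \Gamma \text{ with } x+y \neq 0.
\end{equation}
Let $\Sigma$ be the set of real embeddings that are nonnegative on $S$, and put $\oo_\Sigma=\oo_K \cap K_\Sigma$.

\smallskip
\textsc{Step 1:} $S$ contains the lattice points near the ray through $1$. The semiring $S$ spans $K$ over $\qq$, so it contains a basis of $K$ consisting of algebraic integers. Some $\nn_0$-linear combination $\theta$ of this basis lies in no proper subfield. Put $O=\zz[\theta]$, take $c$ and $W$ from Lemma~\ref{l:cone}, and choose $k \in \nn$ with $k>w(c)$ for all $w \in \Omega$. The set $W'=\{z \in W : z^k \in W\}$ is open, contains $1$, and is stable under positive scalars. If $z \in O \cap W'$, then $cz,cz^k \in S^\bullet$. So $z \in \Gamma$ and $kw(z) \ge -w(c)>-k$ for all $w \in \Omega$. Hence $w(z) \ge 0$ for all $w \in \Omega$, and $z \in S$.

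\smallskip
\textsc{Step 2:} If $x \in O \cap K_\Sigma$, then $nx \in S$ for all large $n$. The convex cone $C \subseteq K_\rr$ generated by $S \cap O$ is closed under multiplication, and it contains a neighborhood of $1$ by Step~1. It therefore contains the identity component of $K_\rr^\times$. So its closure $\overline{C}$ contains every vector whose real coordinates are nonnegative. For a real embedding $\sigma \notin \Sigma$, choose $s \in S$ with $\sigma(s)<0$; after multiplying by a positive integer, $s \in O$. If $e_\sigma$ is the idempotent belonging to $\sigma$, then $se_\sigma=\sigma(s)e_\sigma$ lies in $\overline{C}$, and so does $-e_\sigma$. Hence $\overline{C}$ contains every vector whose coordinates in $\Sigma$ are nonnegative, and $x$ is interior to $C$. It is then interior to a cone generated by finitely many elements of $S \cap O$, among which we may include a basis of $O$ consisting of powers of $\theta$. Lemma~\ref{l:deep} now gives the assertion. In particular, $\Gamma=K_\Sigma$.

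\smallskip
\textsc{Step 3:} Each $w \in \Omega$ is a positive multiple of some $v_\pp$. By~\eqref{e:ultrametric} and Lemma~\ref{l:ostrowski}, we have $w(n)=0$ for arbitrarily large $n \in \nn$. So $w \ge 0$ on $O \cap K_\Sigma$ by Step~2. If $x \in \oo_\Sigma$, then $[\oo_K:O]\,x^j \in O$ for all $j \in \nn$, and so $w(x) \ge 0$. In particular, $w$ vanishes on the units of $\oo_K$ that lie in $K_\Sigma$. Let $h$ be the narrow class number, and write $\pp^h=\pi_\pp\oo_K$ with $\pi_\pp \in \oo_\Sigma$ for each nonzero prime $\pp$. Then $hw(x)=\sum_\pp v_\pp(x)w(\pi_\pp)$ for all $x \in \Gamma$, and $w(\pi_\pp) \ge 0$ for all $\pp$.

Suppose that $w(\pi_\pp)$ and $w(\pi_{\mathfrak q})$ are positive for distinct primes $\pp$ and $\mathfrak q$. For each $n \in \nn$, the conditions $a \in \pp$ and $n-a \in \mathfrak q$ define a coset of the lattice $\pp\mathfrak q$. They can therefore be met by some $a$ whose distance from $n/2$ in $K_\rr$ is bounded independently of $n$. For large $n$, both $a$ and $n-a$ lie in $\oo_\Sigma$, and $w$ is positive on both. By~\eqref{e:ultrametric}, $w(n)>0$ for all large $n$, a contradiction. Hence exactly one $w(\pi_\pp)$ is positive. Taking for $\mathcal{P}$ the set of primes obtained in this way completes the proof.
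\end{proof}

Our last result is independent of the preceding ones. It splits an element $s$ by adjoining $t$ and $s/t$, a device used for integral domains by Roitman~\cite{Roi93}.

\begin{theorem} \label{t:half-factorial}
There is a positive semiring other than $\nn_0$ whose additive monoid is free and whose multiplicative monoid is half-factorial.
\end{theorem}

\begin{proof}
Call a pair $(S,\ell)$ \emph{good} if $S$ is a countable positive semiring with free additive monoid and $\ell\colon S^\bullet \to (\nn_0,+)$ is a homomorphism vanishing only at $1$. For example, $\nn_0$ is good when $\ell$ counts prime factors with multiplicity.

Let $(S,\ell)$ be good, extend $\ell$ to $\gp(S^\bullet)$, and take $s \in S^\bullet$ with $\ell(s) \ge 2$. Choose a real number $t>0$ transcendental over $\qq(S)$. Then $S'=S[t,s/t]=\bigoplus_{j\in\zz}Se_j$, where $e_j=t^j$ for $j \ge 0$ and $e_j=(s/t)^{|j|}$ for $j<0$. So $(S',+)$ is free, and its basis contains that of $(S,+)$. A nonzero $f \in S'$ is a Laurent polynomial in $t$ whose highest coefficient $\operatorname{lc}f$ lies in $\gp(S^\bullet)$. Define
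\[
\ell'(f)=\ell(\operatorname{lc}f)+\deg f+(\deg f-\operatorname{ord}f).
\]
This is a homomorphism extending $\ell$. If the highest term of $f$ is $re_j$ with $r \in S^\bullet$, then $\ell(\operatorname{lc}f)+\deg f$ equals $\ell(r)+j$ for $j \ge 0$, and $\ell(r)+|j|(\ell(s)-1)$ for $j<0$. Hence $\ell'(f) \ge 0$, with equality only for $f=1$. Thus $(S',\ell')$ is good, and $s=t(s/t)$ is a product of two nonunits in it.

The union of a countable chain of such extensions is again good. We may therefore start from $\nn_0$, split in turn all the elements with $\ell \ge 2$, take the union, and repeat this countably many times. The result is a good pair $(S,\ell)$ in which no element with $\ell \ge 2$ is an atom. Its atoms are exactly the elements with $\ell=1$, so $S$ is atomic and every factorization of $x \in S^\bullet$ has length $\ell(x)$. Finally, $S \neq \nn_0$ because splitting $4$ adjoins a transcendental number.
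\end{proof}

Free commutative monoids are Krull, and half-factorial monoids are transfer Krull. So Theorem~\ref{t:half-factorial} answers the question of~\cite{BGKP26} recalled in Section~\ref{s:introduction}. It also shows that multiplicative factoriality cannot be weakened to half-factoriality in Graia's theorem.

\end{document}
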